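\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\tB}{\widetilde{B}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[Th]{Hypothesis}
\newtheorem{rmk}[Th]{Remark}

\title[Eigenvectors of heavy tailed matrices]{A short proof of the central limit theorem for eigenvectors of heavy tailed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U=[u_{ij}]$ be the matrix of eigenvectors of a symmetric matrix with independent heavy tailed entries. Benaych-Georges and Guionnet showed that the process
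$$B^n_{s,t}=\frac1{\sqrt n}\sum_{i\le ns,\ j\le nt}\Big(|u_{ij}|^2-\frac1n\Big)$$
has a Gaussian limit. We give a short proof, under weaker assumptions, by viewing $B^n$ as a sum sampled without replacement. The only input from random matrix theory is then a law of large numbers. The limit covariance turns out to be that of a Brownian bridge in $s$ times a centered copula in $t$. The original theorem also asserts the Skorokhod convergence of a companion process indexed by the spectral parameter. We prove it under a condition which the original proof takes for granted, and show by an example that it can fail without this condition.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a GOE or GUE matrix form a Haar distributed matrix $U=[u_{ij}]$. For such a matrix, Donati-Martin and Rouault \cite{DR} proved that the partial sums of the array $|u_{ij}|^2-1/n$ converge, with no normalization, to a multiple of the bivariate Brownian bridge. This was extended in \cite{BG} to Wigner matrices under moment matching conditions. For a uniform permutation matrix, the same sums have order $\sqrt n$ \cite{Chapuy}.

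Heavy tailed matrices, such as L\'evy matrices and adjacency matrices of sparse Erd\H{o}s--R\'enyi graphs, have limit spectral laws other than the semicircle \cite{KSV,Zak,BAG,BDG,BGM}. Benaych-Georges and Guionnet \cite{BGG} found that their eigenvectors fluctuate on the same scale as permutation matrices. For such a matrix $A=U\operatorname{diag}(\lam_1,\ldots,\lam_n)U^*$, with $\lam_1\le\cdots\le\lam_n$, they obtained Gaussian limits for
\begin{equation}\label{defBC}
B^n_{s,t}:=\frac1{\sqrt n}\sum_{\substack{1\le i\le ns\\ 1\le j\le nt}}\Big(|u_{ij}|^2-\frac1n\Big)
\qquad\text{and}\qquad C^n_{s,\lam}:=B^n_{s,F_n(\lam)},
\end{equation}
where $s,t\in[0,1]$, $\lam\in\R$ and $F_n$ is the distribution function of the empirical spectral law $\mu_n$. Their proof, the only one we know of, applies a martingale central limit theorem to partial traces of the resolvent. The bracket of the martingale is computed with the Schur complement formula and two nonlinear integral equations, whose solutions must be shown to be unique. A Cauchy transform is then inverted.

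In this article, we prove their theorem without these steps. The idea is as follows. Let $\mu_{n,i}:=\sum_j|u_{ij}|^2\delta_{\lam_j}$ be the spectral measure of $A$ at the $i$th coordinate vector. Then
$$C^n_{s,\lam}=\frac1{\sqrt n}\sum_{i\le ns}(\mu_{n,i}-\mu_n)((-\infty,\lam]).$$
The $n$ measures $\mu_{n,i}$ have average $\mu_n$ and, by exchangeability, they come in a uniformly random order. So we may freeze this population and use only the randomness of the order. The sum is then a sample drawn without replacement, and it is asymptotically Gaussian however the $\mu_{n,i}$ depend on each other. Its covariance is read from the probability measure on $\R^2$
\begin{equation}\label{defGamma}
\Gamma_n:=\frac1n\sum_{i=1}^n\mu_{n,i}\otimes\mu_{n,i}.
\end{equation}
It remains to see that $\Gamma_n$ converges. No rate is needed, so we may truncate the entries, at the price of a perturbation of small rank, and count closed walks as in Wigner's theorem.

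\begin{rmk}[Earlier work]
The time change in \eqref{defBC} comes from \cite{BG,BGG}. Exchangeability is already used in \cite{BGG} for tightness and for a variance computation, though not to obtain Gaussianity. The expression of $C^n$ through the $\mu_{n,i}$ appears there as a heuristic, which leaves open how to treat their correlations.

Limit theorems for sampling without replacement are classical: see \cite[\S24]{Bil68}, and \cite{Sen,BJ,Chapuy} for related functional versions. We borrow from H\'ajek \cite{Hajek} the comparison with independent sampling, and our exponential bound is a case of Hoeffding's comparison \cite{Hoeffding}. Random relabelling was used to get tail bounds for eigenvectors in \cite[Sect.~8]{BKY} and recently in \cite{HK}. On the matrix side, the truncation is that of \cite{BAG}, the walk count follows \cite{KSV,Zak,Male}, and the rank and concentration estimates for diagonal resolvent entries are as in \cite{BoG}. The limit of $\Gamma_n$ can also be approached through the random trees of \cite{BCC,Jung}, which we do not need. Our contribution is to combine these tools. The estimates we take from them are all proved below.
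\end{rmk}

\noindent{\bf Organization of the paper.} Section \ref{sec:main} contains the statements. In Section \ref{sec:proof}, Theorem \ref{main} is deduced from Propositions \ref{sampling} and \ref{LLN}, which are proved in Sections \ref{sec:sampling} and \ref{sec:LLN}. Section \ref{sec:example} gives the counterexample. The Appendix settles a point about the mean of the entries, which is immediate in the usual models.

\medskip
\noindent{\bf Notations.} The dependence on $n$ is often implicit. We write $s\wedge s'=\min(s,s')$ and $Q_{\lam,\lam'}=(-\infty,\lam]\times(-\infty,\lam']$. Spaces of continuous functions, with the uniform norm, are denoted by $\mathcal C$, and spaces of c\`adl\`ag functions by $D$. The latter carry the Skorokhod topology: convergence means uniform convergence after each variable has been composed with increasing homeomorphisms tending uniformly to the identity.\footnote{On $\R$ one may instead work on compact intervals, as in \cite{BG}. If this is done in both the assumption and the conclusion of Theorem \ref{main}(iii), the proofs are unchanged.} For $E\subset[0,1]$, the topology of $D([0,1]\times E)$ is induced by the restriction map from $D([0,1]^2)$, as in \cite{BGG}. We only use that this map is continuous.

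\section{Main results}\label{sec:main}

\begin{hyp}\label{hyp}
For each $n$, $A=[a_{ij}]$ is an $n\times n$ real symmetric matrix whose entries $a_{ij}$, $i\ge j$, are independent copies of a variable $a$ depending on $n$. Moreover:
\begin{itemize}
\item[(H1)] there is a continuous function $\Psi:\R_+\to\R_+$ such that for all $t\ge0$,
$$n\big(1-\E\, e^{-ta^2}\big)\longrightarrow\Psi(t);$$
\item[(H2)] $\mu_n$ converges weakly, in probability, to a deterministic probability measure $\mu$.
\end{itemize}
\end{hyp}

\begin{rmk}
This contains the setting of \cite{BGG}. There, $n(\E\, e^{-i\lam a^2}-1)$ is assumed to converge to a function $\Phi(\lam)$, locally uniformly on the closed lower half plane, which gives (H1) with $\Psi(t)=-\Phi(-it)$. Condition (H2) is the convergence which defines the measure $\mu=\mu_\Phi$ in the statement of their theorem. We need neither their decompositions of $a$ nor their integral representations of $\Phi$.

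The main examples \cite[Sect.~2]{BGG} are \emph{L\'evy matrices}, whose entries are normalized variables with regularly varying tails of index $\alpha\in(0,2)$, and \emph{Wigner matrices with exploding moments}, for which $\E a=0$ and $n\E a^{2k}$ tends to $\int x^{k-1}\ud m(x)$ for all $k\ge1$, where $m$ is a measure on $\R_+$ determined by its moments. The latter include centered adjacency matrices of Erd\H{o}s--R\'enyi graphs with edge probability $p/n$.
\end{rmk}

As in \cite{BGG}, the orthogonal matrix $U$ is chosen so that the rows of $[|u_{ij}|]$ are exchangeable, for instance by taking a uniform orthonormal basis in each eigenspace. Let $F$ be the distribution function of $\mu$ and set $E_\mu:=F(\R)\cup\{0,1\}$.

\begin{Th}\label{main}
Under Hypothesis \ref{hyp}, there is a continuous centered Gaussian process $(B_{s,t})_{(s,t)\in[0,1]\times E_\mu}$, vanishing when $s$ or $t$ belongs to $\{0,1\}$, such that the following holds with $C_{s,\lam}:=B_{s,F(\lam)}$.
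\begin{itemize}
\item[(i)] The restriction of $B^n$ converges in law to $B$ in $D([0,1]\times E_\mu)$.
\item[(ii)] Jointly with {\rm(i)}, the finite marginals of $C^n$ at points $(s,\lam)$ with $\mu(\{\lam\})=0$ converge to those of $C$.
\item[(iii)] If $F_n\to F$ in probability in $D(\R)$, which is automatic when $\mu$ has no atoms, then $(B^n,C^n)$ converges in law to $(B,C)$ in $D([0,1]\times E_\mu)\times D([0,1]\times\R)$.
\end{itemize}
With $\Gamma$ the measure of Proposition \ref{LLN}, we have, for all $s,s',\lam,\lam'$,
\begin{equation}\label{cov}
\E[C_{s,\lam}C_{s',\lam'}]=(s\wedge s'-ss')\big(\Gamma(Q_{\lam,\lam'})-F(\lam)F(\lam')\big).
\end{equation}
\end{Th}

\begin{rmk}\label{atoms}
The main theorem of \cite{BGG} states the conclusion of (iii) with no condition. Its proof, in Section 3 there, uses the convergence of $F_n$ in $D(\R)$ as a known fact. This is the only difference between the conclusions claimed there and those proved here. The condition holds for L\'evy matrices, because $\mu$ has no atoms \cite[Th.~1.3]{BDG}. It also holds for Erd\H{o}s--R\'enyi graphs, because spectral distribution functions converge uniformly along Benjamini--Schramm convergent sequences of finite graphs (L\"uck approximation, see \cite{Bor}). Loops and centering change the matrix by a term of rank $o(n)$, hence change $F_n$ by $o(1)$.

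The condition does not follow from (H2), however, since an atom of $\mu$ may come from a cluster of distinct eigenvalues. The next proposition shows that the unconditional statement is false.
\end{rmk}

\begin{propo}\label{example}
There is a Wigner matrix with exploding moments, satisfying Hypothesis \ref{hyp}, for which $C^n$ has no limit in law in $D([0,1]\times\R)$.
\end{propo}

Theorem \ref{main} rests on two propositions. The first one does not involve $A$. For an $n\times n$ bistochastic matrix $M=[m_{ij}]$, define $B^n$ by \eqref{defBC} with $m_{ij}$ in place of $|u_{ij}|^2$. For $s,t,t'\in[0,1]$, set
$$X_i(t):=\int_0^{nt}m_{i,\lceil y\rceil}\,\ud y,\qquad K_n(t,t'):=\frac1n\sum_{i=1}^nX_i(t)X_i(t'),$$
$$\wB^n_{s,t}:=\frac1{\sqrt n}\int_0^{ns}\big(X_{\lceil x\rceil}(t)-t\big)\,\ud x .$$
Each $X_i$ is nondecreasing from $0$ to $1$, and $\sum_iX_i(t)=nt$. Hence $K_n$ is $1$-Lipschitz in each variable. The process $\wB^n$ vanishes on the boundary of $[0,1]^2$ and agrees with $B^n$ on the grid $\{0,\frac1n,\ldots,1\}^2$. As the rows and columns of $M$ sum to one, $\wB^n$ is $\sqrt n$-Lipschitz in each variable, so that
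\begin{equation}\label{interp}
\|\wB^n-B^n\|_\infty\le 2/\sqrt n.
\end{equation}

\begin{propo}\label{sampling}
For each $n$, let $M$ be a random bistochastic matrix with exchangeable rows.
\begin{itemize}
\item[(a)] The sequence $(\wB^n)$ is tight in $\mathcal C([0,1]^2)$.
\item[(b)] Let $E\subset[0,1]$. Suppose that for all $t,t'\in E$, $K_n(t,t')$ tends in probability to a constant $K(t,t')$. Then the finite marginals of $\wB^n$ on $[0,1]\times E$ converge to those of a centered Gaussian process with covariance $(s\wedge s'-ss')(K(t,t')-tt')$.
\end{itemize}
\end{propo}

\begin{propo}\label{LLN}
Under Hypothesis \ref{hyp}, the measure $\Gamma_n$ of \eqref{defGamma} converges weakly, in probability, to a deterministic probability measure $\Gamma$ on $\R^2$.
\end{propo}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We take $M=[|u_{ij}|^2]$. Then $X_i(F_n(\lam))=\mu_{n,i}((-\infty,\lam])$, so that
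\begin{equation}\label{copula}
K_n(F_n(\lam),F_n(\lam'))=\Gamma_n(Q_{\lam,\lam'}).
\end{equation}
Both marginals of $\Gamma_n$ are $\mu_n$, so both marginals of $\Gamma$ are $\mu$. If $\lam,\lam'$ are not atoms of $\mu$, the boundary of $Q_{\lam,\lam'}$ is therefore $\Gamma$-negligible. By \eqref{copula}, (H2), Proposition \ref{LLN} and the Lipschitz property of $K_n$,
$$K_n(F(\lam),F(\lam'))\longrightarrow\Gamma(Q_{\lam,\lam'})\qquad\text{in probability.}$$
As $F$ is right continuous, its values at such points are dense in $E_\mu$. By the Lipschitz property again, $K_n$ converges in probability at every point of $E_\mu^2$ to a deterministic Lipschitz function $K$. Approaching $\lam$ and $\lam'$ from the right, we get $K(F(\lam),F(\lam'))=\Gamma(Q_{\lam,\lam'})$ for all $\lam,\lam'\in\R$.

By Proposition \ref{sampling}, any subsequence has a further subsequence along which $\wB^n$ converges in law in $\mathcal C([0,1]^2)$ to a process $\tB$. This process vanishes on the boundary. Its restriction $B$ to $[0,1]\times E_\mu$ is centered Gaussian with covariance
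$$(s\wedge s'-ss')(K(t,t')-tt').$$
Thus the law of $B$ does not depend on the subsequence, and \eqref{cov} holds. It suffices to prove (i)--(iii) along such a subsequence.

The pair $(B^n,C^n)$ is a function of $(\wB^n,F_n)$, and the limit $F$ of $F_n$ is deterministic. By Skorokhod's representation theorem and \eqref{interp}, we may suppose that almost surely $\|B^n-\tB\|_\infty\to0$ and $F_n\to F$, weakly in general and in $D(\R)$ in case (iii). This gives (i). Let $\omega$ be the modulus of continuity of $\tB$. For any map $h_n:\R\to\R$,
$$\big|C^n_{s,h_n(\lam)}-\tB_{s,F(\lam)}\big|\le\|B^n-\tB\|_\infty+\omega\big(|F_n(h_n(\lam))-F(\lam)|\big).$$
Taking for $h_n$ the identity gives (ii). Taking homeomorphisms which tend to the identity and make $F_n\circ h_n$ tend uniformly to $F$ gives (iii). Finally, when $F$ is continuous, weak convergence of $F_n$ implies uniform convergence. \qed

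\begin{rmk}
The function $K$ is the copula of $\Gamma$. A bivariate law determines its copula exactly on the closed ranges of its marginal distribution functions \cite{Sklar}, which accounts for the set $E_\mu$.
\end{rmk}

\section{Proof of Proposition \ref{sampling}}\label{sec:sampling}

\subsection{Tightness}
Let $\Delta$ be the increment of $\wB^n$ between two grid points which differ by $\delta\ge1/n$ in one coordinate and agree in the other. There are sets $I,J\subset\{1,\ldots,n\}$ with $|I||J|\le n^2\delta$ such that
$$\Delta=\frac1{\sqrt n}\sum_{i\in I}(Y_i-q),\qquad Y_i:=\sum_{j\in J}m_{ij}\in[0,1],\qquad q:=\frac{|J|}n=\frac1n\sum_{i=1}^nY_i.$$
Put $\kappa=\pm(n\delta)^{-1/2}$ and $y_i=e^{\kappa(Y_i-q)}$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\frac1n\sum_{i=1}^ny_i\le1+\frac{\kappa^2}n\sum_{i=1}^n(Y_i-q)^2\le1+\kappa^2q.$$
By exchangeability, $\E\prod_{i\in I}y_i$ is unchanged when the product is averaged over all sets with the cardinality of $I$. By Maclaurin's inequality, this average is at most $(\frac1n\sum_iy_i)^{|I|}$. Hence
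$$\E\, e^{\pm\Delta/\sqrt\delta}\le e^{\kappa^2q|I|}\le e,$$
and $\|\Delta\|_{L^6}\le c\sqrt\delta$ for an absolute constant $c$.

Now let $x,x'\in[0,1]^2$ be arbitrary, at $\ell^1$ distance $\delta$. If $\delta\le1/n$, the Lipschitz bound gives $|\wB^n_x-\wB^n_{x'}|\le\sqrt n\,\delta\le\sqrt\delta$. Otherwise, rounding both points down to the grid changes the increment by at most $4/\sqrt n\le4\sqrt\delta$, and gives points at distance at most $3\delta$. In both cases,
$$\E|\wB^n_x-\wB^n_{x'}|^6\le c'\delta^3 .$$
The exponent $3$ exceeds the dimension $2$ and $\wB^n_{0,0}=0$, so (a) follows from Kolmogorov's tightness criterion \cite[Cor.~16.9]{Kal}.

\subsection{Finite marginals}
Let $V_1,\ldots,V_n$ be independent uniform variables on $[0,1]$, independent of $M$. Sort the rows of $M$ by increasing values of $V_i$. The sorted matrix has the law of $M$, so the process $W^n$ built from it has the law of $\wB^n$. With $N_s:=\#\{i:V_i\le s\}$, and since $\sum_i(X_i(t)-t)=0$,
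\begin{equation}\label{indep}
W^n_{N_s/n,\,t}=\frac1{\sqrt n}\sum_{i=1}^n(\one_{V_i\le s}-s)(X_i(t)-t)=:Z^n_{s,t}.
\end{equation}
We have $N_s/n\to s$ in probability and $(W^n)$ is tight in $\mathcal C([0,1]^2)$. Therefore $W^n_{s,t}-Z^n_{s,t}\to0$ in probability, and it is enough to study $Z^n$.

Given $M$, the $n$ terms of $Z^n$ are independent, centered and bounded by $n^{-1/2}$, and
$$\E[Z^n_{s,t}Z^n_{s',t'}\mid M]=(s\wedge s'-ss')(K_n(t,t')-tt').$$
Let $L$ be a fixed real linear combination of values of $Z^n$ on $[0,1]\times E$, with conditional variance $v_n$. A Taylor expansion of each of the $n$ factors gives
$$\E[e^{iL}\mid M]=e^{-v_n/2}+O(n^{-1/2}),$$
with a deterministic bound on the error. By assumption, $v_n$ tends in probability to the variance prescribed in (b). Taking expectations concludes the proof. \qed

\section{Proof of Proposition \ref{LLN}}\label{sec:LLN}

For any real symmetric $n\times n$ matrix $A$, denote by $\Gamma_A$ the measure \eqref{defGamma}. For a finite measure $\gamma$ on $\R^2$ and $z,z'\in\C\setminus\R$, set
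$$S_\gamma(z,z'):=\iint\frac{\ud\gamma(x,y)}{(z-x)(z'-y)},\qquad S_A:=S_{\Gamma_A}=\frac1n\sum_{i=1}^n\Big(\frac1{z-A}\Big)_{ii}\Big(\frac1{z'-A}\Big)_{ii}.$$

\begin{lem}\label{rank}
For real symmetric $A,A'$, we have $\displaystyle|S_A-S_{A'}|\le\frac{4\rank(A-A')}{n\,|\Im z\,\Im z'|}$.
\end{lem}

\begin{proof}
By the resolvent identity, $R=(z-A)^{-1}-(z-A')^{-1}$ has rank $r=\rank(A-A')$. Its norm is at most $2/|\Im z|$. For a suitable diagonal unitary matrix $V$, we get $\sum_i|R_{ii}|=\Tr(VR)\le2r/|\Im z|$. The same holds at $z'$. It remains to replace the two factors in $S_A$ one at a time, bounding the other by $1/|\Im z'|$ or $1/|\Im z|$.
\end{proof}

\begin{lem}\label{moments}
Let $W=[w_{ij}]$ be symmetric, the $w_{ij}$, $i\ge j$, being independent copies of a centered variable $w$. Suppose that for some $R$ and all $k\ge1$, $n\E w^{2k}\to c_k\le R^{2k}$. Then $\E\Gamma_W$ converges weakly to a probability measure which depends only on $(c_k)$.
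\end{lem}

\begin{proof}
For $p,q\ge0$ with $\ell=p+q\ge1$,
$$\E\iint x^py^q\,\ud\Gamma_W=\frac1n\sum_i\E\big[(W^p)_{ii}(W^q)_{ii}\big]=\frac1n\sum\E\big[w_{i_0i_1}\cdots w_{i_{\ell-1}i_\ell}\big],$$
the last sum running over the walks with $i_0=i_p=i_\ell$. Group together the walks which differ by a relabelling of the indices. There are at most $\ell^\ell$ classes. A class traces a connected graph with $v$ vertices and $e$ edges, loops included, crossed $r_1,\ldots,r_e$ times. It contributes
$$\frac{n(n-1)\cdots(n-v+1)}{n^{e+1}}\prod_{j=1}^e n\E w^{r_j}.$$
Each factor $n\E w^r$ is bounded: it vanishes for $r=1$, and for odd $r\ge3$ one uses the Cauchy--Schwarz inequality. Moreover $v\le e+1$, with equality only for trees. So only trees contribute to the limit. A closed walk crosses each edge of a tree an even number of times, hence such a class contributes $\prod_jc_{r_j/2}\le R^\ell$ in the limit.

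The moments of order $\ell$ thus converge to limits which depend only on $(c_k)$ and are bounded by $(R\ell)^\ell\le(3R)^\ell\ell!$. The moment generating series then converges near the origin, so the method of moments \cite[\S30]{Bil95} applies to each linear combination of $x$ and $y$.
\end{proof}

\subsection{Truncation}\label{sec:trunc}
Assume (H1). The finite measures $\nu_n(\ud x):=n(1-e^{-x})\,\p(a^2\in\ud x)$ on $\R_+$ have Laplace transforms tending to the continuous function $\Psi(t+1)-\Psi(t)$ on $\R_+$. By the continuity theorem, they converge weakly to a finite measure $\nu$ determined by $\Psi$. Let $T\ge1$ be such that $\nu(\{T^2\})=0$. For $k\ge1$, the integrand below being extended by continuity at $0$,
$$n\E[a^{2k}\one_{|a|\le T}]\longrightarrow c_k(T):=\int_{[0,T^2]}\frac{x^k\,\ud\nu(x)}{1-e^{-x}}\le c_1(T)\,T^{2k-2}.$$
In the same way,
$$n\p(|a|>T)\longrightarrow\eps(T):=\int_{(T^2,\infty)}\frac{\ud\nu(x)}{1-e^{-x}},\qquad\text{and}\qquad\lim_{T\to\infty}\eps(T)=0.$$

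Put $\beta_n(T):=\E[a\one_{|a|\le T}]$ and $\beta_n:=\beta_n(1)$. We have $n\beta_n(T)^2\le n\E[a^2\one_{|a|\le T}]=O(1)$ and $|\beta_n(T)-\beta_n|\le T\,\p(|a|>1)=O(1/n)$. Suppose that
\begin{equation}\label{theta}
n\beta_n^2\longrightarrow\theta\qquad\text{for some }\theta\ge0.
\end{equation}
In the usual models this holds with $\theta=0$ (Remark \ref{usual}). In general it follows from (H2), by Lemma \ref{mean}.

Let $W$ have entries $w_{ij}:=a_{ij}\one_{|a_{ij}|\le T}-\beta_n(T)$. They are centered and $n\E w^2\to c_1(T)-\theta$. For $k\ge2$ we have $n\beta_n(T)^{2k}\to0$, so Minkowski's inequality gives $n\E w^{2k}\to c_k(T)$. By Lemma \ref{moments}, $\E\Gamma_W$ converges to a probability measure $\Gamma^{T,\theta}$.

The matrix $A-W$ is the sum of $[a_{ij}\one_{|a_{ij}|>T}]$ and of a matrix with equal entries. The rank of a matrix is at most its number of nonzero entries, so $\E\rank(A-W)\le n^2\p(|a|>T)+1$. By Lemma \ref{rank},
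\begin{equation}\label{approx}
\limsup_{n\to\infty}\big|\E S_A(z,z')-S_{\Gamma^{T,\theta}}(z,z')\big|\le\frac{4\eps(T)}{|\Im z\,\Im z'|}.
\end{equation}

\subsection{Conclusion}\label{sec:concl}
Letting $T\to\infty$ in \eqref{approx}, we see that $\E S_A$ converges pointwise to $\lim_TS_{\Gamma^{T,\theta}}$. The functions $(z-x)^{-1}(z'-y)^{-1}$ span a dense subspace of the space $\mathcal C_0(\R^2)$ of continuous functions vanishing at infinity. Hence $\E\Gamma_n$ converges vaguely to a measure $\Gamma$, which depends only on $\Psi$ and $\theta$. By \eqref{approx}, for all $\eta>0$,
$$\eta^2\big|S_\Gamma(i\eta,i\eta)-S_{\Gamma^{T,\theta}}(i\eta,i\eta)\big|\le4\eps(T).$$
Letting $\eta\to\infty$ gives $|\Gamma(\R^2)-1|\le4\eps(T)$ for every $T$ as above, so $\Gamma$ is a probability measure.

Finally, $S_A$ is a function of the $n$ independent vectors $(a_{kj})_{j\le k}$. Changing one of them changes $A$ by a matrix of rank at most $2$, hence changes $S_A(z,z')$ by $O(1/n)$. By the Efron--Stein inequality, $S_A(z,z')$ has variance $O(1/n)$. Thus $\int f\,\ud\Gamma_n\to\int f\,\ud\Gamma$ in probability for $f$ in the dense subspace above, and then for all $f\in\mathcal C_0(\R^2)$. Since $\Gamma$ has mass one, $\Gamma_n\to\Gamma$ weakly in probability. \qed

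\begin{rmk}\label{usual}
This argument uses only (H1) and \eqref{theta}, so these two conditions imply (H2). It also works along any subsequence on which \eqref{theta} holds. For a Wigner matrix with exploding moments, $|\beta_n|=|\E[a\one_{|a|>1}]|\le\E a^2=O(1/n)$, so $\theta=0$. For a L\'evy matrix and $0<\delta<1$,
$$\sqrt n\,|\beta_n|\le\big(n\E[a^2\one_{|a|\le\delta}]\big)^{1/2}+\sqrt n\,\p(|a|>\delta).$$
By Karamata's theorem, the right-hand side has a limit of order $\delta^{1-\alpha/2}$, so again $\theta=0$.
\end{rmk}

\section{Proof of Proposition \ref{example}}\label{sec:example}

Fix $p>0$. Let $a'$ be a Bernoulli variable with parameter $p/n$, let $\xi$ be uniform on $[-1,1]$ and independent of $a'$, and set
$$a:=a'-p/n+n^{-2}\xi.$$
Let $A$ and $A'$ be the matrices built from $a$ and $a'$. We have $\E a=0$ and $n\E a^{2k}\to p$ for all $k\ge1$, so $A$ has exploding moments, with $m=p\delta_1$. Both matrices satisfy (H1) with $\Psi(t)=p(1-e^{-t})$, and \eqref{theta} with $\theta=0$. By Section \ref{sec:LLN}, they satisfy (H2) and have the same $\mu$ and $\Gamma$.

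In the graph of $A'$, the proportion of isolated vertices tends in probability to $e^{-p}$, and that of endpoints of isolated edges tends to $pe^{-2p}$. The spectral measure $\mu_{n,i}$ of $A'$ is $\delta_0$ at the former and $\frac12(\delta_{-1}+\delta_1)$ at the latter. So for $I=(-\eps,\eps]$ with $0<\eps<1$, the matrix $A'$ satisfies
$$\Gamma_n(I^2)-\mu_n(I)^2=\frac1{2n^2}\sum_{i,j}\big(\mu_{n,i}(I)-\mu_{n,j}(I)\big)^2\ge pe^{-3p}-o(1)$$
in probability. If $\pm\eps$ are not atoms of $\mu$, this passes to the limit. By Theorem \ref{main}(ii) and \eqref{cov}, now applied to $A$, the increment $C^n_{1/2,\eps}-C^n_{1/2,-\eps}$ converges to a centered Gaussian variable with variance at least $pe^{-3p}/4$, however small $\eps$ is.

On the other hand, the law of $A$ has a density, so its eigenvalues are almost surely simple. The jumps of $C^n$ in each variable are then at most $n^{-1/2}$. Any limit in law of $C^n$ in $D([0,1]\times\R)$ would therefore be continuous, and its increment between $(1/2,-\eps)$ and $(1/2,\eps)$ would tend to $0$ with $\eps$. This is a contradiction. \qed

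\section{Appendix}

\subsection{The truncated mean}
Condition (H1) does not distinguish the mean of $a$ from its fluctuations: the constant $n^{-1/2}$ and a random sign divided by $\sqrt n$ have the same $\Psi$. The next lemma is needed only to cover entries whose truncated mean may be of order $n^{-1/2}$.

We use Pastur's theorem (\cite{Pastur}, see also \cite{PS}) in the following form. Write $g_\rho(z)=\int(z-x)^{-1}\ud\rho(x)$. Suppose that the empirical spectral law of a real symmetric matrix $A$ converges in probability to a probability measure $\mu$. Let $H$ be an independent symmetric matrix with independent $\mathcal N(0,\delta/n)$ entries on and below the diagonal. Then the empirical spectral law of $A+H$ converges in probability to a probability measure $\rho$ such that $g_\rho(z)=g_\mu(z-\delta g_\rho(z))$ for $\Im z>0$.

\begin{lem}\label{mean}
Under Hypothesis \ref{hyp}, the sequence $n\beta_n^2$ converges.
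\end{lem}

\begin{proof}
The sequence is bounded. Suppose that it has two limit points $\theta<\theta'$, and let $H$ be as above with $\delta=\theta'-\theta$. Along a subsequence where $n\beta_n^2\to\theta$, Section \ref{sec:concl} gives a limit $\Gamma$ for $\Gamma_n$. Its marginals are $\mu$, by (H2).

Now work along a subsequence where $n\beta_n^2\to\theta'$, with $W$ as in Section \ref{sec:trunc}. The entries $w+h$ of $W+H$ are centered, and
$$n\E(w+h)^2\to c_1(T)-\theta'+\delta=c_1(T)-\theta,\qquad n\E(w+h)^{2k}\to c_k(T)\quad(k\ge2),$$
the latter by Minkowski's inequality. By Lemma \ref{moments}, $\E\Gamma_{W+H}\to\Gamma^{T,\theta}$. Since $(A+H)-(W+H)=A-W$, the bound \eqref{approx} holds with $A+H$ in place of $A$. Hence $\E\Gamma_{A+H}\to\Gamma$, and the limit spectral law of $A+H$ is $\mu$ itself.

By Pastur's theorem, $g_\mu(z)=g_\mu(z-\delta g_\mu(z))$ on the upper half plane, where $\Im g_\mu<0$. Iterating, we get $g_\mu(z)=g_\mu(z-k\delta g_\mu(z))$ for all $k\ge1$. The imaginary part of the argument tends to $+\infty$ with $k$, so $g_\mu(z)=0$. This is impossible.
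\end{proof}

\end{document}
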